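# RUBIN'S CONJECTURE FOR FUNCTION FIELDS AND THE DEGREE OF AN ISOGENY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give short proofs of two theorems of Popescu: Rubin's refinement of Stark's Conjecture holds for abelian extensions of global function fields once the order of the Galois group is inverted, and a stronger, integral statement holds for constant field extensions. The main step is a count of the kernel of one separable isogeny of the Jacobian. It treats the characteristic like any other prime.

## 0. Introduction

Let $K/k$ be a finite abelian extension of global fields, with Galois group $G$ of order $g$. Stark's Conjecture expresses the $r$–th derivatives at $s=0$ of the $L$–functions of $K/k$ through the regulator of an element $\varepsilon$ in an $r$–th exterior power of units. Rubin [11] predicted a lattice containing $\varepsilon$. In characteristic $p>0$, the case $r=1$ is due to Deligne (see [12, Chpt. V]) and Hayes [5]. For arbitrary $r$, Popescu [10] proved the conjecture over $\mathbf Z[1/g]$, and determined the module generated by $\varepsilon$ in terms of the Fitting ideal of a class group. For constant field extensions he proved a statement over $\mathbf Z$ which is stronger than Rubin's.

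The proof in [10] uses $\ell$–adic realizations of 1–motives for $\ell\ne p$. For $\ell=p$ it compares $\ell$–adic, crystalline and $p$–adic étale cohomology, character by character. Later work proves more. Burns [2] established the whole of Rubin's conjecture, through a leading term formula in Weil–étale cohomology. Greither and Popescu [4] proved an equivariant main conjecture, using crystalline cohomology and the cohomological triviality of Tate modules of 1–motives. According to the summary of [2], its appendix by Burns, Lai and Tan proves the main conjectures of geometric Iwasawa theory without crystalline cohomology, so the absence of that theory is not in itself new.

Our purpose is to show that Popescu's theorems follow directly from two textbook facts about Jacobians, recalled in §1.4. No main conjecture, cohomology theory, 1–motive or class field theory is needed. We do not reprove Burns's theorem at the primes dividing $g$.

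In §1 we fix notation and state the conjecture. In §2 we reduce to $r=0$, following Rubin [11, §5] and Popescu [10, §2]. In §3 we prove the theorem over $\mathbf Z[1/g]$ (Theorems 3.1.2 and 3.2.1, which contain Theorems 3.1.1 and 3.2.1 and Corollary 3.2.2 of [10]). In §4 we treat constant field extensions (Theorems 4.2.1 and 4.3.1, which contain Theorems 4.2.9 and 4.3.1 of [10]).

The idea of §3 is the following. Classically, the class number is computed as the degree of the separable isogeny $1-F$, where $F$ is Frobenius. The isogeny $1-aF$ is separable for every $a\in\mathbf Z[G]$, and its degree is a product of $L$–values. If $a$ is $\ell$–adically close to an idempotent, then the $\ell$–part of its kernel is the corresponding component of the class group. The resulting formula (Proposition 3.1.1) is known. For $\ell=p$ it goes back to Goss and Sinnott [3], and it is usually derived by identifying the unit roots of each $L$–function with Frobenius eigenvalues on the $p$–adic Tate module (see [1, §4]). We have not found the counting proof in the literature.

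In §4 we filter the class group as in [10]. A different factorization of one Euler factor makes the case distinctions and the class field theory of [10, §4.2] unnecessary.

## 1. The objects and the conjecture

### 1.1. NOTATION

Let $K/k$ be a finite abelian extension of global function fields, with group $G$ of order $g$. Let $\mathbf F_q$ and $\mathbf F_{q^\nu}$ be the constant fields of $k$ and $K$, and let $\mathbf F$ be an algebraic closure of $\mathbf F_{q^\nu}$. Let $G_0\subseteq G$ be the subgroup fixing $\mathbf F_{q^\nu}$, and choose $\sigma\in G$ inducing the $q$–power map on $\mathbf F_{q^\nu}$.

For a prime $v$ of $k$, let $\kappa(v)$ be its residue field and $\mathrm Nv=q^{d_v}$ its norm. Let $G_v$, $I_v$ and $\sigma_v$ be its decomposition group, its inertia group and a Frobenius element. Characters of $G$ take values in $\overline{\mathbf Q}\subset\mathbf C$, which we embed in $\overline{\mathbf Q}_\ell$ for every $\ell$.

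We say that $(K/k,S,T,r)$ satisfies **(H)** if $S$ and $T$ are finite, disjoint, nonempty sets of primes of $k$, and $S$ contains the ramified primes, contains $r$ distinct primes $v_1,\dots,v_r$ which split completely, and has at least $r+1$ elements.

Let $S_K$ and $T_K$ be the sets of primes of $K$ above $S$ and $T$. We use the following $G$–modules.

- $U_S$ and $A_S$ are the unit group and the class group of the ring of $S_K$–integers of $K$.
- $U_{S,T}$ is the group of $y\in U_S$ which are $\equiv1$ modulo all $w\in T_K$.
- $A_{S,T}$ is the ray class group of the same ring modulo $\prod_{w\in T_K}w$.
- $D_S$ is the group of divisors of degree $0$ supported on $S_K$.
- $E_T=\big(\bigoplus_{w\in T_K}\kappa(w)^\times\big)/\mathbf F_{q^\nu}^\times$.

Let $m$ be the greatest common divisor of the degrees over $\mathbf F_{q^\nu}$ of the primes in $S_K$. The definitions, and the existence of a divisor of degree one, give exact sequences
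$$U_S/\mathbf F_{q^\nu}^\times\to E_T\to A_{S,T}\to A_S\to0,\tag{1}$$
$$0\to U_S/\mathbf F_{q^\nu}^\times\to D_S\to \mathrm{Pic}^0(K)\to A_S\to\mathbf Z/m\mathbf Z\to0,\tag{2}$$
where $G$ acts trivially on $\mathbf Z/m\mathbf Z$. The multiplicity of a character $\chi$ in $\mathbf C\otimes D_S$ is
$$r_\chi(S)=\#\{v\in S:\chi(G_v)=1\}\quad\text{if }\chi\neq1,\qquad r_1(S)=|S|-1.$$

### 1.2. FITTING IDEALS

If a module over a commutative Noetherian ring is presented with $n$ generators, its Fitting ideal is generated by the $n\times n$ minors of the relation matrix. This ideal commutes with base change, and for a cyclic module it is the annihilator. For $M'\subseteq M$ one has
$$\mathrm{Fitt}(M')\,\mathrm{Fitt}(M/M')\subseteq\mathrm{Fitt}(M)\subseteq\mathrm{Fitt}(M/M').\tag{3}$$
The first inclusion is an equality over a finite product of Dedekind domains, such as
$$R=\mathbf Z[1/g][G].$$
Over a discrete valuation ring with finite residue field, the Fitting ideal of a finite module $M$ has index $|M|$. For these facts see [6, Appendix]. Fitting ideals and exterior powers are taken over $\mathbf Z[G]$ unless another ring is indicated.

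### 1.3. THE CONJECTURE

Assume (H), and put
$$\Theta_{S,T}(s)=\prod_{v\in T}(1-\sigma_v^{-1}\mathrm Nv^{1-s})\prod_{v\notin S}(1-\sigma_v^{-1}\mathrm Nv^{-s})^{-1},\qquad \Theta^{(r)}_{S,T}(0)=\lim_{s\to0}s^{-r}\Theta_{S,T}(s).$$
Let $e_\chi$ be the idempotent of $\chi$, and set
$$e=\sum_{r_\chi(S)=r}e_\chi\in\tfrac1g\mathbf Z[G],\qquad \mathbf Z[G]_{r,S}=\mathbf Z[G]\cap e\mathbf Q[G].$$
We write $\bigwedge^rU_{S,T}$ also for the image of this module in $\mathbf Q\bigwedge^rU_{S,T}$. Maps $\phi_1,\dots,\phi_r\in\mathrm{Hom}_G(U_{S,T},\mathbf Z[G])$ define a linear form $\phi_1\wedge\dots\wedge\phi_r$, which sends $y_1\wedge\dots\wedge y_r$ to $\det(\phi_i(y_j))$. Rubin's lattice $\Lambda_{S,T}$ consists of the elements of $e\mathbf Q\bigwedge^rU_{S,T}$ on which all these forms take values in $\mathbf Z[G]$.

As in [11, Prop. 1.2], we have
$$\mathbf Z[1/g]\Lambda_{S,T}=eR\cdot\textstyle\bigwedge^rU_{S,T}.\tag{4}$$
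Indeed, $\mathbf Z[1/g]U_{S,T}$ is torsion–free, hence $R$–projective. Its $r$–th exterior power is therefore projective, and the forms above generate the dual of that power.

Choose primes $W=(w_1,\dots,w_r)$ of $K$ above $v_1,\dots,v_r$, and put $|y|_w=\mathrm Nw^{-\mathrm{ord}_w(y)}$. The regulator is the linear map given by
$$R_W(y_1\wedge\dots\wedge y_r)=\det\Big(-\sum_{\tau\in G}\log|y_j|_{\tau w_i}\cdot\tau\Big)_{i,j}.$$

**Conjecture (Rubin).** *Under* (H), *exactly one $\varepsilon_{S,T}\in\Lambda_{S,T}$ satisfies $R_W(\varepsilon_{S,T})=\Theta^{(r)}_{S,T}(0)$.*

### 1.4. THE JACOBIAN AND THE $L$–FUNCTIONS

Fix an auxiliary prime $\lambda\ne p$. For an abelian variety $J$, let $V(J)=\mathrm T_\lambda(J)\otimes\overline{\mathbf Q}_\lambda$. We use two classical results of Weil.

**(W1)** For an endomorphism $\alpha$ of $J$ one has $\deg\alpha=\det(\alpha\mid V(J))$, where $\deg\alpha=0$ if $\alpha$ is not an isogeny. If $\alpha$ is an isogeny, the order of its kernel on $J(\mathbf F)$ divides $\deg\alpha$. If the differential of $\alpha$ is bijective, then $\alpha$ is an isogeny and this order equals $\deg\alpha$. (See [9, §§6, 19].)

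**(W2)** A nonconstant self–map $\varphi\ne\mathrm{id}$ of a connected smooth projective curve over $\mathbf F$, with Jacobian $J$, has $1-\mathrm{Tr}(\varphi_*\mid V(J))+\deg\varphi$ fixed points, counted with multiplicity. (See [8, Prop. 11.2].)

Let $X$ be the base change from $\mathbf F_q$ to $\mathbf F$ of the smooth projective curve of $K$. Its closed points are the pairs $(w,\iota)$, where $w$ is a prime of $K$ and $\iota:\kappa(w)\to\mathbf F$ is an $\mathbf F_q$–embedding. The set $\Pi$ of its $\nu$ components is indexed by the restrictions of $\iota$ to $\mathbf F_{q^\nu}$. The group $G$ and the $q$–power Frobenius morphism $F$ have commuting actions
$$\tau(w,\iota)=(\tau w,\iota\circ\tau^{-1}),\qquad F(w,\iota)=(w,\iota^q).$$

Let $J$ be the Weil restriction to $\mathbf F_q$ of the Jacobian of $K/\mathbf F_{q^\nu}$. Over $\mathbf F$ it is the product of the Jacobians of the components of $X$. Both $G$ and $F$ act on $J$ by push–forward of divisors. The action of $F$ is the Frobenius endomorphism of $J$, and $\ker(1-F)=J(\mathbf F_q)=\mathrm{Pic}^0(K)$. Put $V=V(J)$.

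For a character $\chi$, define
$$c_v=\begin{cases}\chi(\sigma_v)^{-1}&\text{if }\chi(I_v)=1,\\0&\text{otherwise,}\end{cases}\qquad c=\begin{cases}\chi(\sigma)^{-1}&\text{if }\chi(G_0)=1,\\0&\text{otherwise,}\end{cases}$$
and, with $v$ running over all primes of $k$,
$$P_\chi(u)=(1-cu)(1-qcu)\prod_v(1-c_vu^{d_v})^{-1}\in1+u\mathbf Z[\chi][[u]].$$
The next lemma is Weil's description of Artin $L$–functions. We include its deduction from (W2).

**Lemma 1.4.1.** $P_\chi(u)=\det(1-uF\mid e_\chi V)$.

**Proof.** Let $X_v$ be the set of points above $v$, and write $[Z]$ for the permutation representation on a finite set $Z$. For $\tau\in G$ and $n\geq1$, the map $\tau F^n$ has degree $q^n$ on each component. Its differential is zero, so its fixed points are simple. A component which it moves contributes neither fixed points nor trace. Hence (W2) gives
$$\sum_v\mathrm{Tr}(\tau F^n\mid[X_v])=(1+q^n)\,\mathrm{Tr}(\tau F^n\mid[\Pi])-\mathrm{Tr}(\tau F^n\mid V).$$
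By linearity, we may replace $\tau$ by $e_\chi$.

The set $X_v$ consists of $d_v$ copies of $G/I_v$, permuted cyclically by $F$, and $F^{d_v}$ acts on it as $\sigma_v^{-1}$. The set $\Pi$ is a copy of $G/G_0$, on which $F$ acts as $\sigma^{-1}$. So $1-uF$ has determinant $1-c_vu^{d_v}$ on $e_\chi[X_v]$, and $1-cu$ on $e_\chi[\Pi]$. Now apply the identity $-\log\det(1-uF)=\sum_{n\ge1}\mathrm{Tr}(F^n)u^n/n$. $\square$

With $u=q^{-s}$, the definitions give
$$\chi(\Theta_{S,T}(s))=P_\chi(u)\,P_{T,\chi}(u)\,P_{S,\chi}(u),\tag{5}$$
where
$$P_{T,\chi}(u)=\frac{\prod_{v\in T}(1-c_v(qu)^{d_v})}{1-qcu},\qquad P_{S,\chi}(u)=\frac{\prod_{v\in S}(1-c_vu^{d_v})}{1-cu}.$$
If $c\neq0$, then $c_v=c^{d_v}$, so all three factors are polynomials. Thus $\Theta_{S,T}$ is a polynomial in $u$, and its Euler product shows that its coefficients lie in $\mathbf Z[G]$. The factor $P_{S,\chi}$ vanishes to order exactly $r_\chi(S)$ at $u=1$.

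## 2. Reduction to $r=0$

Assume (H), and let $S_0=S\setminus\{v_1,\dots,v_r\}$. Then $(K/k,S_0,T,0)$ satisfies (H). Since $r_\chi(S_0)=r_\chi(S)-r$, the two sets of data have the same idempotent $e$. By (5), the element $\theta=\Theta_{S_0,T}(0)$ lies in $e\mathbf Q[G]$.

Define $\delta=(\delta_1,\dots,\delta_r):U_{S,T}\to\mathbf Z[G]^r$ by $\delta_i(y)=\sum_\tau\mathrm{ord}_{\tau w_i}(y)\tau$, and put $\Delta=\delta_1\wedge\dots\wedge\delta_r$. Identifying $\mathbf Z[G]^r$ with the group of divisors supported above $v_1,\dots,v_r$, we have an exact sequence
$$0\to U_{S_0,T}\to U_{S,T}\xrightarrow{\ \delta\ }\mathbf Z[G]^r\to A_{S_0,T}\to A_{S,T}\to0.$$
Let $B=\mathrm{coker}(\delta)$. By this sequence and the definition of the Fitting ideal,
$$B\subseteq A_{S_0,T},\qquad A_{S_0,T}/B\cong A_{S,T},\qquad \Delta\big(\textstyle\bigwedge^rU_{S,T}\big)=\mathrm{Fitt}(B).\tag{6}$$

**Proposition 2.1.** *The map $\Delta:e\mathbf Q\bigwedge^rU_{S,T}\to e\mathbf Q[G]$ is bijective. The preimage $\varepsilon_{S,T}$ of $\theta$ is the unique element of $e\mathbf Q\bigwedge^rU_{S,T}$ with $R_W(\varepsilon_{S,T})=\Theta^{(r)}_{S,T}(0)$.*

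**Proof.** The group $B$ is finite, and $e\mathbf QU_{S_0,T}\subseteq e\mathbf QD_{S_0}=0$. So $\delta$ induces an isomorphism $e\mathbf QU_{S,T}\cong(e\mathbf Q[G])^r$, whose $r$–th exterior power is $\Delta$.

Let $\rho=\prod_i\log\mathrm Nv_i\neq0$. Since the $v_i$ split completely, we have $R_W=\rho\Delta$ and $\Theta_{S,T}(s)=\prod_i(1-\mathrm Nv_i^{-s})\cdot\Theta_{S_0,T}(s)$. Hence $\Theta^{(r)}_{S,T}(0)=\rho\theta$. $\square$

## 3. The conjecture away from the primes dividing $|G|$

### 3.1. THE CASE $r=0$

Let $\ell\nmid g$ be a prime, possibly equal to $p$. Write $a\sim b$ if $a$ and $b$ have the same $\ell$–adic valuation. Let $\psi$ be an orbit of characters under $G(\overline{\mathbf Q}_\ell/\mathbf Q_\ell)$, and put $e_\psi=\sum_{\chi\in\psi}e_\chi\in\mathbf Z_\ell[G]$. For a finite $G$–module $M$, let $|M|_\psi$ be the order of $e_\psi(M\otimes\mathbf Z_\ell)$.

**Proposition 3.1.1.** $|\mathrm{Pic}^0(K)|_\psi\sim\prod_{\chi\in\psi}P_\chi(1)$.

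**Proof.** For $a\in\mathbf Z[G]$, the differential of $1-aF$ is the identity. By (W1) and Lemma 1.4.1,
$$|\ker(1-aF)|=\det(1-aF\mid V)=\prod_{\chi}P_\chi(\chi(a)).\tag{7}$$
For $a=1$ this says that $h=|\mathrm{Pic}^0(K)|$ equals $\prod_\chi P_\chi(1)$. In particular, the algebraic integer $h_\psi=\prod_{\chi\in\psi}P_\chi(1)$ divides $h$.

Choose $n$ with $\ell^n\nmid h$, and choose $a\in\mathbf Z[G]$ with $a\equiv e_\psi \pmod{\ell^n}$. Modulo $\ell^n$, the value $\chi(a)$ is $1$ for $\chi\in\psi$ and $0$ for all other $\chi$. Since $P_\chi(0)=1$, formula (7) gives
$$|\ker(1-aF)|\equiv h_\psi\not\equiv0\pmod{\ell^n}.$$
So the $\ell$–Sylow subgroup of $\ker(1-aF)$ has order $\sim h_\psi$, and it lies in $J(\mathbf F)[\ell^n]$.

On $J(\mathbf F)[\ell^n]$ the element $a$ acts as $e_\psi$. The equation $y=e_\psi Fy$ holds if and only if $y=e_\psi y$ and $y=Fy$. The Sylow subgroup is therefore $e_\psi(\mathrm{Pic}^0(K)[\ell^n])=e_\psi(\mathrm{Pic}^0(K)\otimes\mathbf Z_\ell)$. $\square$

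**Theorem 3.1.2.** *If $(K/k,S,T,0)$ satisfies* (H), *then*
$$R\cdot\Theta_{S,T}(0)=eR\cdot\mathrm{Fitt}(A_{S,T}).$$

**Proof.** It suffices to compare the two ideals in each discrete valuation ring $e_\psi\mathbf Z_\ell[G]$, for $\ell\nmid g$. If $r_\chi(S)>0$ for $\chi\in\psi$, both are zero. Suppose that $r_\chi(S)=0$.

An ideal of this ring is determined by its index, and a nonzero principal ideal $(a)$ has index $\sim\prod_{\chi\in\psi}\chi(a)$. So we must show that
$$|A_{S,T}|_\psi\sim\prod_{\chi\in\psi}\chi(\Theta_{S,T}(0)).$$
The module $e_\psi(D_S\otimes\mathbf Z_\ell)$ is torsion–free of rank zero, hence zero. Thus (1) and (2) give
$$|A_{S,T}|_\psi=|\mathrm{Pic}^0(K)|_\psi\cdot|E_T|_\psi\cdot|\mathbf Z/m\mathbf Z|_\psi.$$
We match these three factors with the three factors of (5). Proposition 3.1.1 deals with the first.

The multiplicative group of a finite field is cyclic, so for $v\in T$ we have
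$$\bigoplus_{w\mid v}\kappa(w)^\times\cong\mathbf Z[G]/(1-\mathrm Nv\,\sigma_v^{-1}),\qquad\mathbf F_{q^\nu}^\times\cong\mathbf Z[G/G_0]/(1-q\sigma^{-1}).$$
Hence $|E_T|_\psi\sim\prod_{\chi\in\psi}P_{T,\chi}(1)$.

If $\psi\neq\{1\}$, then $|\mathbf Z/m\mathbf Z|_\psi=1$. For $\chi\in\psi$, each of $c$ and $c_v$ $(v\in S)$ is zero or a $g$–th root of unity other than $1$, so $P_{S,\chi}(1)\sim1$ as well. If $\psi=\{1\}$, then $S=\{v\}$ and $P_{S,1}(1)=d_v$. In this case $\nu m=[G_v:I_v]\,d_v$. Both $\nu$ and $[G_v:I_v]$ divide $g$, so $m\sim d_v$. $\square$

### 3.2. GENERAL $r$

**Theorem 3.2.1.** *If $(K/k,S,T,r)$ satisfies* (H), *there is a unique $\varepsilon_{S,T}\in\mathbf Z[1/g]\Lambda_{S,T}$ with $R_W(\varepsilon_{S,T})=\Theta^{(r)}_{S,T}(0)$. Moreover,*
$$\mathbf Z[1/g][G]\cdot\varepsilon_{S,T}=\mathbf Z[1/g]\,\mathrm{Fitt}(A_{S,T})\,\Lambda_{S,T}.$$

**Proof.** Take $\varepsilon_{S,T}$ from Proposition 2.1. Theorem 3.1.2 for $S_0$, together with (6), the multiplicativity of Fitting ideals over $R$, and (4), gives
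$$\Delta(R\,\varepsilon_{S,T})=R\theta=eR\,\mathrm{Fitt}(A_{S,T})\,\mathrm{Fitt}(B)=\Delta\big(\mathbf Z[1/g]\,\mathrm{Fitt}(A_{S,T})\,\Lambda_{S,T}\big).$$
The theorem follows because $\Delta$ is injective on $e\mathbf Q\bigwedge^rU_{S,T}$. $\square$

## 4. A stronger statement for constant field extensions

In this section $K=k\mathbf F_{q^\nu}$. Thus $G=\langle\sigma\rangle$ has order $\nu$, no prime ramifies, and $\sigma_v=\sigma^{d_v}$ for all $v$.

### 4.1. TWO LEMMAS

Let $\ell$ be any prime, and let $M$ be a $\mathbf Z_\ell[x]$–module which is finitely generated over $\mathbf Z_\ell$. We say that a polynomial $f$ *controls* $M$ if $f\in\mathrm{Fitt}_{\mathbf Z_\ell[x]}(N)$ for every submodule $N\subseteq M$.

**Lemma 4.1.1.**

(a) *If $f$ controls $M$, then every multiple of $f$ controls every subquotient of $M$.*

(b) *If $f'$ controls $M'\subseteq M$ and $f''$ controls $M/M'$, then $f'f''$ controls $M$.*

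(c) *If $M$ is $\mathbf Z_\ell$–free, then the characteristic polynomial of $x$ on $M$ controls $M$.*

**Proof.** Parts (a) and (b) follow from (3). In (c), a submodule $N$ is again $\mathbf Z_\ell$–free. If $x$ acts on $N$ by the matrix $C$, then $N$ is presented over $\mathbf Z_\ell[x]$ by $x\cdot1-C$. The determinant of this matrix divides the characteristic polynomial of $x$ on $M$. $\square$

Let $J_k$ be the Jacobian of $k$, and put $f(x)=\det(x-F\mid V(J_k))$. By Lemma 1.4.1 for the trivial extension, $f\in\mathbf Z[x]$ is the reciprocal polynomial of $P_1$. The group $J_k(\mathbf F)$ is divisible and has finite $\ell$–torsion. So its $\ell$–primary part is $\mathrm T_\ell\otimes\mathbf Q_\ell/\mathbf Z_\ell$, where $\mathrm T_\ell=\varprojlim J_k(\mathbf F)[\ell^n]$ is $\mathbf Z_\ell$–free of finite rank.

The next statement is classical. Its proof adapts a standard lemma on resultants (compare [7, Lemma 12.10]).

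**Lemma 4.1.2.** *For every prime $\ell$, the characteristic polynomial $Q$ of $F$ on $\mathrm T_\ell$ divides $f$ in $\mathbf Z_\ell[x]$.*

**Proof.** Let $\alpha$ and $\beta$ run over the roots of $f$ and $Q$ respectively, with multiplicities. We claim that
$$\Big|\prod_\alpha H(\alpha)\Big|_\ell\le\Big|\prod_\beta H(\beta)\Big|_\ell\qquad\text{for all }H\in\mathbf Z_\ell[x].$$
By continuity we may take $H\in\mathbf Z[x]$, and we may assume that the first product is nonzero. By (W1), this product is the degree of the isogeny $H(F)$. It is therefore divisible by the order of the kernel of $H(F)$ on $\mathrm T_\ell\otimes\mathbf Q_\ell/\mathbf Z_\ell$. Up to an $\ell$–adic unit, that order is $\det(H(F)\mid\mathrm T_\ell)=\prod_\beta H(\beta)$. This proves the claim.

Let $H_0$ be a monic irreducible factor of $Q$, of multiplicity $i$ in $Q$ and $j$ in $f$. Take $H=H_0+\ell^n$ and let $n\to\infty$. The two products have valuations $nj\deg H_0+O(1)$ and $ni\deg H_0+O(1)$. Hence $j\ge i$. $\square$

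### 4.2. THE CASE $r=0$

**Theorem 4.2.1.** *Let $K/k$ be a constant field extension, and let $(K/k,S,T,0)$ satisfy* (H). *For every $G$–submodule $N$ of $A_{S,T}$, and in particular for $N=A_{S,T}$,*
$$\Theta_{S,T}(0)\in\mathbf Z[G]_{0,S}\cdot\mathrm{Fitt}(N).$$

**Proof.** For every character we have $c=\chi(\sigma)^{-1}$ and $c_v=c^{d_v}$, so $P_\chi(u)=P_1(cu)$. By (5), $\Theta_{S,T}(0)$ is a power of $\sigma$ times $f(\sigma)f_T(\sigma)f_S(\sigma)$, where
$$f_T(x)=\frac{\prod_{v\in T}(x^{d_v}-q^{d_v})}{x-q},\qquad f_S(x)=\frac{\prod_{v\in S}(x^{d_v}-1)}{x-1}.$$
Fix $v_0\in S$, and put $d=d_{v_0}$ and $b=\gcd(d,\nu)$. In $\mathbf Z[x]$ we have $f_S=f_1f_2$, with
$$f_1=\frac{x^d-1}{x^b-1},\qquad f_2=\frac{x^b-1}{x-1}\prod_{v\in S\setminus\{v_0\}}(x^{d_v}-1).$$
If $r_\chi(S)>0$, then $f_S(\chi(\sigma))=0$. No $\nu$–th root of unity is a root of $f_1$, so $f_2(\chi(\sigma))=0$. Thus $f_2(\sigma)\in\mathbf Z[G]_{0,S}$.

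It remains to show that $(f f_Tf_1)(\sigma)\in\mathrm{Fitt}(N)$. This may be checked in $\mathbf Z_\ell[G]$ for each prime $\ell$. Let $x$ act on $G$–modules as $\sigma$. By base change along $\mathbf Z_\ell[x]\to\mathbf Z_\ell[G]$, it is enough to show that $ff_Tf_1$ controls $A_{S,T}\otimes\mathbf Z_\ell$. By (1), (2) and Lemma 4.1.1(a),(b), this follows from three observations.

*(i) $f$ controls $\mathrm{Pic}^0(K)\otimes\mathbf Z_\ell$.* We have $\mathrm{Pic}^0(K)=J_k(\mathbf F_{q^\nu})$, with $\sigma$ acting as the Frobenius of $J_k$. Its $\ell$–part is a submodule of $\mathrm T_\ell/\ell^n\mathrm T_\ell$ for large $n$. Apply Lemmas 4.1.1 and 4.1.2.

*(ii) $f_T$ controls $E_T\otimes\mathbf Z_\ell$.* Let $\overline T$ be the set of $\mathbf F$–points above $T$ on the curve of $k$. Then
$$\bigoplus_{w\in T_K}\kappa(w)^\times=\bigoplus_{v\in T}(\kappa(v)\otimes_{\mathbf F_q}\mathbf F_{q^\nu})^\times\subseteq\bigoplus_{v\in T}(\kappa(v)\otimes_{\mathbf F_q}\mathbf F)^\times=\mathbf Z[\overline T]\otimes\mathbf F^\times.$$
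Here $\sigma$ acts by $F$ on $\overline T$ and by the $q$–power map on $\mathbf F^\times$, that is, as $qF\otimes1$. Let $L$ be the quotient of $\mathbf Z[\overline T]$ by the diagonal copy of $\mathbf Z$, with $x$ acting as $qF$. It is $\mathbf Z$–free, and its characteristic polynomial is $f_T$.

Dividing by the constants embeds $E_T$ in $L\otimes\mathbf F^\times$. Finite subgroups of $\mathbf F^\times$ are cyclic, so $E_T$ is a subquotient of $L$. Apply Lemma 4.1.1.

*(iii) $f_1$ controls $(\mathbf Z/m\mathbf Z)\otimes\mathbf Z_\ell$.* The primes above $v_0$ have degree $d/b$ over $\mathbf F_{q^\nu}$, so $m$ divides $d/b=f_1(1)$. Since $x$ acts trivially, every submodule is cyclic and is annihilated by $f_1$. $\square$

### 4.3. GENERAL $r$

**Theorem 4.3.1.** *Let $K/k$ be a constant field extension, and let $(K/k,S,T,r)$ satisfy* (H). *There is a unique*
$$\varepsilon_{S,T}\in\mathbf Z[G]_{r,S}\cdot\textstyle\bigwedge^rU_{S,T}\subseteq\Lambda_{S,T}$$
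*with $R_W(\varepsilon_{S,T})=\Theta^{(r)}_{S,T}(0)$. In particular, Rubin's conjecture holds for $K/k$.*

**Proof.** Apply Theorem 4.2.1 to $S_0$ and to the submodule $B\subseteq A_{S_0,T}$ of §2. Since $\mathbf Z[G]_{0,S_0}=\mathbf Z[G]_{r,S}$, relation (6) gives
$$\theta\in\mathbf Z[G]_{r,S}\cdot\mathrm{Fitt}(B)=\Delta\big(\mathbf Z[G]_{r,S}\cdot\textstyle\bigwedge^rU_{S,T}\big).$$
The module $\mathbf Z[G]_{r,S}\cdot\bigwedge^rU_{S,T}$ lies in $e\mathbf Q\bigwedge^rU_{S,T}$, so Proposition 2.1 completes the proof. $\square$
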